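\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=25mm]{geometry}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\supp}{supp}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZN}{\mathbb{Z}}
\newcommand{\RN}{\mathbb{R}}
\newcommand{\TN}{\mathbb{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Ct}{\tilde{C}}

\title{A first-moment proof of the scaling limit of the collision measure
for two-dimensional random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nakajima and Noda proved that the measure recording where and when two i.i.d.\ centered,
finite-variance random walks on $\ZN^2$ meet has a Poissonian limit on the logarithmic time scale.
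Their proof rests on a cluster expansion of the Laplace transform.
We give a short proof of their theorem, in the same generality, which uses only first moments.
We find the limit of the conditional mean of the collision measure after a given collision.
The Feynman--Kac equation for the limiting operator can be solved explicitly,
and a telescoping sum turns the solution into the limit of the Laplace transform.
No expansion, decoupling estimate or renewal theory is needed.
\end{abstract}

\section{Introduction}

A collision of two random walks is a time at which they occupy the same vertex.
The question of whether there are infinitely many collisions goes back to P\'olya~\cite{Polya}.
On a lattice it reduces to the recurrence of the difference of the walks,
while on general graphs it is a problem in its own right~\cite{BPS,KP}.

Finer information is carried by the collision measure,
which puts a unit mass at the site and time of each collision.
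Its scaling limit was found by Nguyen~\cite{Nguyen} for simple random walks on $\ZN$,
by way of directed polymers,
and by Noda~\cite{Noda} for walks on many other graphs, by way of additive functionals.

These results do not cover $\ZN^2$, where only about $\log T$ collisions occur before time $T$.
After division by $\log T$, their number is asymptotically exponential.
This is the Erd\H{o}s--Taylor theorem~\cite{ET};
see also~\cite{DK}, and see~\cite{Liu,LZ} for more than two walks.
If time is also put on a logarithmic scale, counting processes of this kind have pure-jump limits,
as shown by Kasahara~\cite{Kasahara} for occupation times of Markov processes
and by N\'andori and Shen~\cite{NS} for the planar simple random walk.
The joint limit of sites and times was obtained recently by Nakajima and Noda~\cite{NN}.
The purpose of this paper is to give a short proof of their result.

The setting is that of~\cite{NN}.
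Let $S=(S_n)_{n\geq0}$ be a random walk on $\ZN^2$ with $S_0=0$,
whose i.i.d.\ steps are centered and square integrable.
Suppose that $S$ is irreducible, so that each site is visited with positive probability.
The covariance matrix $\Gamma$ of $S_1$ is then positive definite.
Take two independent copies $S^1,S^2$ of $S$,
and put $\cX\coloneqq\RN^2\times[0,\infty)$.
For $N\geq2$, the \emph{scaled collision measure} is the random measure on $\cX$ defined by
\begin{equation}\label{eq:PiN}
    \Pi_N\coloneqq\frac{1}{\log N}\sum_{n=1}^\infty
    \mathbf{1}_{\{S^1_n=S^2_n\}}\,\delta_{\phi_N(S^1_n,n)},
    \qquad\text{where}\quad
    \phi_N(y,n)\coloneqq\left(\frac{y}{\sqrt n},\frac{\log n}{\log N}\right).
\end{equation}

\begin{thm}[{\cite[Theorem~1.1]{NN}}]\label{thm:main}
    There is a non-trivial random measure $\Pi_*$ on $\cX$ such that,
    as $N\to\infty$, $\Pi_N\to\Pi_*$ in distribution for the vague topology.
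    In particular, $\int f\,d\Pi_N\to\int f\,d\Pi_*$ in distribution
    for every continuous $f\colon\cX\to\RN$ with compact support.
\end{thm}

To describe the limit, let $d\coloneqq\gcd\{n\geq1\mid P(S_n=0)>0\}$ be the period of $S$,
let $\nu$ be the centered Gaussian law on $\RN^2$ with covariance $\Gamma/2$, and put
\[
    \Ct\coloneqq\frac{4\pi\sqrt{\det\Gamma}}{d}.
\]

\begin{thm}[{\cite[Theorem~1.2]{NN}}]\label{thm:limit}
    One can take $\Pi_*=\sum_{i}w_i\delta_{(x_i,t_i)}$,
    where the $(t_i,x_i,w_i)$ are the points of a Poisson random measure on
    $(0,\infty)\times\RN^2\times[0,\infty)$ with intensity
    \begin{equation}\label{eq:intensity}
        \Ct t^{-2}e^{-\Ct w/t}\,dt\,\nu(dx)\,dw.
    \end{equation}
\end{thm}

Thus the times $t_i$ form a Poisson process of intensity $dt/t$.
Given these times, all the marks are independent,
$x_i$ has law $\nu$, and $w_i$ is exponential with mean $t_i/\Ct$.

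As far as we know, the only earlier proof is the one in~\cite{NN}.
It treats each atom as a cluster of collisions
and expands the Laplace transform of $\Pi_N$ over configurations of clusters.
After several truncations, distinct clusters are decoupled
by a quantitative local limit theorem,
and each cluster is evaluated by the Erd\H{o}s--Taylor theorem.
The expansion is controlled for small test functions,
and a continuity theorem for moment generating functions removes this restriction.

Our proof does not isolate clusters.
Suppose that a collision occurs at the rescaled point $(x,t)$,
and consider the collisions that occur about $N^s$ steps later.
Their expected $\Pi_N$-mass is about $\Ct^{-1}ds$.
If $s<t$, the additional time and displacement disappear under $\phi_N$,
and these collisions are again seen at $(x,t)$.
If $s>t$, it is the starting point that disappears,
and they are seen at time $s$ with spatial law $\nu$.
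So the expected integral of a test function $g$ over all later collisions should be close to
\begin{equation}\label{eq:G}
    Gg(x,t)\coloneqq\frac{1}{\Ct}
    \left(t\,g(x,t)+\int_t^\infty\!\!\int_{\RN^2}g(z,s)\,\nu(dz)\,ds\right).
\end{equation}
We prove this by dominated convergence.
Next, for $f\geq0$, the Feynman--Kac equation $h=1-G(fh)$
reduces to a first-order linear differential equation and has an explicit solution.
Inserting this solution into a telescoping sum shows that
$E[\exp(-\int f\,d\Pi_N)]\to h(0,0)$, with no restriction on the size of $f$.
The independence of the spatial marks is then read off from the limit.

The ideas that we combine are classical.
The integral equation for the Laplace transform of an additive functional is due to Kac;
see~\cite{FP,Kac}.
That the limit of an additive functional is governed by its conditional means
is the principle behind the Darling--Kac theorem~\cite{DK}
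and Dynkin's theorem on W-functionals~\cite[Chapter~6]{Dynkin};
see also~\cite{KK,Noda}.
Testing a discrete process against the solution of a limiting equation
is the usual martingale approach to weak convergence~\cite{EK}.
The replacement of a sum by its largest term on the logarithmic scale
goes back to Darling~\cite{Darling},
and is used for directed polymers in~\cite{CSZ}.
What we add is the limit~\eqref{eq:G}, which keeps track of the sites,
and the observation that it suffices to prove the two theorems.
No result of~\cite{NN} is used.

Section~\ref{sec:prelim} finds the asymptotic probability and position of a single collision.
Section~\ref{sec:potential} derives the operator $G$,
and Section~\ref{sec:laplace} deduces the convergence of Laplace transforms.
Theorems~\ref{thm:main} and~\ref{thm:limit} follow in Section~\ref{sec:proof}.

\medskip
\textbf{Notation and conventions.}
\begin{enumerate}[leftmargin=*,label=\textup{(\arabic*)}]
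    \item We put $\NN\coloneqq\{1,2,\ldots\}$ and abbreviate $\int f\,d\mu$ to $\mu(f)$.
    The supremum norm is $\|\cdot\|_\infty$, and $\sup\emptyset\coloneqq0$.
    \item $C_c(\cX)$ is the space of compactly supported continuous real functions on $\cX$,
    and $C_c^+(\cX)$ consists of its non-negative elements.
    \item $D_n$ is the event $\{S^1_n=S^2_n\}$,
    and $\cF_n$ is the $\sigma$-field generated by both walks up to time $n$.
    \item We extend $\phi_N$ to $\Lambda\coloneqq(\ZN^2\times\NN)\cup\{(0,0)\}$
    by $\phi_N(0,0)\coloneqq(0,0)$.
\end{enumerate}

\section{Preliminary results}\label{sec:prelim}

This section contains the only estimate on the walks that we need.
Put $u_n\coloneqq P(D_n)=\sum_xP(S_n=x)^2>0$.
Let $Y_n$ have the conditional law of $S^1_n/\sqrt n$ given $D_n$,
and let $Y$ have law $\nu$.

\begin{prop}\label{prop:one}
    As $n\to\infty$, we have $nu_n\to1/\Ct$, and $Y_n\to Y$ in distribution.
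\end{prop}

This is a consequence of the local central limit theorem, as in~\cite[Section~3]{NN}.
We prove it directly by the standard Fourier argument (cf.\ \cite[Section~7]{Spitzer}),
which handles all periods at once.
Let $\psi(\xi)\coloneqq E[e^{i\langle\xi,S_1\rangle}]$,
viewed as a function on $\TN^2\coloneqq\RN^2/(2\pi\ZN)^2$,
and let $K\coloneqq\{\xi\in\TN^2\mid|\psi(\xi)|=1\}$.

\begin{lem}\label{lem:period}
    The set $K$ has exactly $d$ points.
    Moreover, $\psi(\xi+\eta)=\psi(\xi)\psi(\eta)$ for $\xi\in K$ and $\eta\in\TN^2$.
\end{lem}

\begin{proof}
    If $\xi\in K$, then $e^{i\langle\xi,S_1\rangle}=\psi(\xi)$ almost surely.
    This gives the product formula, and also
    \[
        e^{i\langle\xi,x\rangle}=\psi(\xi)^n
        \qquad\text{whenever }P(S_n=x)>0.
    \]
    Taking $x=0$ shows that $\psi(\xi)^d=1$.
    By irreducibility, the same identity shows that $\psi(\xi)$ determines $\xi$.
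    Conversely, let $\omega^d=1$, and set $\chi(x)\coloneqq\omega^n$ whenever $P(S_n=x)>0$.
    This is well defined: if $P(S_m=-x)>0$, then every such $n$ satisfies $n\equiv-m\pmod d$.
    Concatenating paths gives $\chi(x+y)=\chi(x)\chi(y)$.
    Hence $\chi=e^{i\langle\xi,\cdot\rangle}$ for some $\xi\in\TN^2$,
    and $\psi(\xi)=E[\chi(S_1)]=\omega$.
    So $\psi$ maps $K$ bijectively onto the $d$-th roots of unity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:one}]
    Fix $\theta\in\RN^2$.
    Since $\mathbf{1}_{D_n}=(2\pi)^{-2}\int_{\TN^2}e^{i\langle\xi,S^1_n-S^2_n\rangle}\,d\xi$,
    \[
        u_nE\bigl[e^{i\langle\theta,Y_n\rangle}\bigr]
        =\frac{1}{(2\pi)^2}\int_{\TN^2}\psi(\xi+\theta/\sqrt n)^n\,\psi(-\xi)^n\,d\xi.
    \]
    Put $q(\xi)\coloneqq\langle\xi,\Gamma\xi\rangle$,
    so that $\psi(\xi)=1-q(\xi)/2+o(|\xi|^2)$ as $\xi\to0$.
    Choose $c>0$ and $r\in(0,\pi)$ such that $|\psi(\xi)|\leq e^{-c|\xi|^2}$ for $|\xi|<r$
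    and the open $r$-balls around the points of $K$ are disjoint.
    Outside these balls $|\psi|$ is bounded away from $1$,
    so that region contributes an exponentially small amount.
    By Lemma~\ref{lem:period}, there are $d$ balls and they contribute equally.
    Therefore
    \[
        nu_nE\bigl[e^{i\langle\theta,Y_n\rangle}\bigr]
        =\frac{d}{(2\pi)^2}\int_{|\xi|<r\sqrt n}
        \psi\Bigl(\frac{\xi+\theta}{\sqrt n}\Bigr)^n\psi\Bigl(\frac{-\xi}{\sqrt n}\Bigr)^n d\xi+o(1).
    \]
    The integrand is dominated by $e^{-c|\xi|^2}$ and converges to
    $e^{-q(\xi+\theta)/2-q(\xi)/2}=e^{-q(\xi+\theta/2)}e^{-q(\theta)/4}$.
    As $\int_{\RN^2}e^{-q(\xi)}\,d\xi=\pi/\sqrt{\det\Gamma}$, we obtain
    \[
        nu_nE\bigl[e^{i\langle\theta,Y_n\rangle}\bigr]\longrightarrow\Ct^{-1}e^{-q(\theta)/4}.
    \]
    The case $\theta=0$ is the first claim.
    The second follows from L\'evy's continuity theorem,
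    since $e^{-q(\theta)/4}$ is the characteristic function of $\nu$.
\end{proof}

\section{Scaling limit of the conditional mean}\label{sec:potential}

We now justify~\eqref{eq:G}.
For $g\in C_c(\cX)$ and $(y,k)\in\Lambda$, define
\[
    G_Ng(y,k)\coloneqq\frac{1}{\log N}\sum_{n=1}^\infty
    E\bigl[g\bigl(\phi_N(y+S^1_n,k+n)\bigr)\mathbf{1}_{D_n}\bigr].
\]
Only finitely many terms are non-zero.
We have $E[\Pi_N(g)]=G_Ng(0,0)$.
Moreover, the increments of the walks after time $k$ are independent of $\cF_k$, so
\begin{equation}\label{eq:markov}
    E\Biggl[\frac{1}{\log N}\sum_{n>k}g\bigl(\phi_N(S^1_n,n)\bigr)\mathbf{1}_{D_n}
    \Biggm|\cF_k\Biggr]
    =G_Ng(S^1_k,k)\qquad\text{on }D_k.
\end{equation}

\begin{prop}\label{prop:potential}
    For every $g\in C_c(\cX)$ and every compact set $H\subset\cX$,
    \[
        \lim_{N\to\infty}\
        \sup_{\substack{(y,k)\in\Lambda\\ \phi_N(y,k)\in H}}
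        \bigl|G_Ng(y,k)-Gg\bigl(\phi_N(y,k)\bigr)\bigr|=0.
    \]
    In particular, $E[\Pi_N(g)]\to Gg(0,0)$.
\end{prop}

\begin{proof}
    Since $H$ is compact and $Gg$ is continuous, it is enough to prove the following:
    if $N\to\infty$ along a sequence and $(y,k)=(y_N,k_N)\in\Lambda$ satisfies
    $\phi_N(y,k)\to(x,t)$, then $G_Ng(y,k)\to Gg(x,t)$.

    For each $n\in\NN$, the set of $s\geq0$ with $\lfloor N^s\rfloor=n$
    is an interval of length $\log(1+1/n)/\log N$.
    Writing $n=\lfloor N^s\rfloor$ in the integrand, we thus have the exact formula
    \begin{equation}\label{eq:integral}
        G_Ng(y,k)=\int_0^\infty\frac{u_n}{\log(1+1/n)}\,
        E\left[g\left(\frac{y+\sqrt n\,Y_n}{\sqrt{k+n}},\frac{\log(k+n)}{\log N}\right)\right]ds.
    \end{equation}
    By Proposition~\ref{prop:one}, the integrand is bounded uniformly in $s$ and $N$.
    If $\supp g\subset\RN^2\times[0,T]$, it vanishes for $s>T+1$,
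    because $\lfloor N^s\rfloor\geq N^{s-1}$.

    Fix $s>0$ with $s\neq t$.
    Then $n=N^{s+o(1)}\to\infty$, so Proposition~\ref{prop:one} gives
    $u_n/\log(1+1/n)\to1/\Ct$ and $Y_n\to Y$ in distribution.
    \begin{itemize}
        \item If $s<t$, then $n/k\to0$ and $y/\sqrt k\to x$.
        Hence the argument of $g$ in~\eqref{eq:integral} converges in probability to $(x,t)$.
        \item If $s>t$, then $k/n\to0$ and $|y|=O(\sqrt k)$, also when $(y,k)=(0,0)$.
        Hence the argument of $g$ converges in distribution to $(Y,s)$.
    \end{itemize}
    By dominated convergence, \eqref{eq:integral} tends to
    $\Ct^{-1}\bigl(\int_0^tg(x,t)\,ds+\int_t^\infty E[g(Y,s)]\,ds\bigr)=Gg(x,t)$.
\end{proof}

\section{Convergence of Laplace transforms}\label{sec:laplace}

Fix $f\in C_c^+(\cX)$ for the whole of this section.
We prove the following formula, which is obtained for small $f$ in~\cite[Theorem~5.2]{NN}.

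\begin{thm}\label{thm:laplace}
    We have
    \[
        \lim_{N\to\infty}E\bigl[e^{-\Pi_N(f)}\bigr]
        =\exp\left(-\int_0^\infty\!\!\int_{\RN^2}
        \frac{f(x,t)}{\Ct+tf(x,t)}\,\nu(dx)\,dt\right).
    \]
\end{thm}

\subsection{The limiting Feynman--Kac equation}

Define
\[
    W(t)\coloneqq\exp\left(-\int_t^\infty\!\!\int_{\RN^2}
    \frac{f(z,s)}{\Ct+sf(z,s)}\,\nu(dz)\,ds\right),
    \qquad
    h(x,t)\coloneqq\frac{\Ct\,W(t)}{\Ct+tf(x,t)}.
\]
The function $h$ is continuous with values in $(0,1]$, so $fh\in C_c^+(\cX)$.
The limit claimed in Theorem~\ref{thm:laplace} is $W(0)=h(0,0)$.

\begin{lem}\label{lem:FK}
    On $\cX$, we have $h=1-G(fh)$.
\end{lem}

\begin{proof}
    Differentiation gives $W'(s)=\Ct^{-1}\int_{\RN^2}(fh)(z,s)\,\nu(dz)$,
    and $W(s)=1$ for large $s$.
    Also, $\Ct^{-1}t\,(fh)(x,t)=W(t)-h(x,t)$ by the definition of $h$.
    Substituting into~\eqref{eq:G} yields
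    \[
        G(fh)(x,t)=\bigl(W(t)-h(x,t)\bigr)+\bigl(1-W(t)\bigr)=1-h(x,t).\qedhere
    \]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:laplace}}

\begin{proof}[Proof of Theorem~\ref{thm:laplace}]
    Fix $N$, put $Z_n\coloneqq\phi_N(S^1_n,n)$ for $n\geq1$, and define
    \[
        a_n\coloneqq\frac{f(Z_n)\mathbf{1}_{D_n}}{\log N},\qquad
        A_n\coloneqq\sum_{1\leq j\leq n}a_j,\qquad
        B_n\coloneqq\sum_{j>n}a_jh(Z_j).
    \]
    These variables are bounded, and $a_n=0$ beyond a deterministic index.
    The sequence $e^{-A_n}(1-B_n)$ equals $1-\Pi_N(fh)$ for $n=0$
    and equals $e^{-\Pi_N(f)}$ for large $n$.
    Summing its increments, and using $B_{n-1}=a_nh(Z_n)+B_n$, we get
    \begin{equation}\label{eq:telescope}
        e^{-\Pi_N(f)}-1+\Pi_N(fh)
        =\sum_{n\geq1}e^{-A_{n-1}}\Bigl[a_nh(Z_n)-(1-e^{-a_n})(1-B_n)\Bigr].
    \end{equation}

    Condition the $n$-th term on $\cF_n$.
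    The only variable in it that is not $\cF_n$-measurable is $B_n$,
    and the term vanishes unless $a_n>0$.
    When $a_n>0$, the event $D_n$ occurs and $Z_n\in\supp f$.
    Hence, by~\eqref{eq:markov} and Lemma~\ref{lem:FK},
    \[
        \bigl|E[1-B_n\mid\cF_n]-h(Z_n)\bigr|
        =\bigl|G_N(fh)(S^1_n,n)-G(fh)(Z_n)\bigr|\leq\varepsilon_N,
    \]
    where $\varepsilon_N$ is the supremum in Proposition~\ref{prop:potential}
    for $g=fh$ and $H=\supp f$.
    Since $0\leq h\leq1$ and $A_{n-1}\geq0$,
    the conditional expectation of the $n$-th term has absolute value at most
    \[
        \bigl(a_n-1+e^{-a_n}\bigr)+\bigl(1-e^{-a_n}\bigr)\varepsilon_N
        \leq\frac{a_n^2}{2}+a_n\varepsilon_N
        \leq a_n\left(\frac{\|f\|_\infty}{2\log N}+\varepsilon_N\right).
    \]
    Taking expectations in~\eqref{eq:telescope}, and recalling that $\sum_na_n=\Pi_N(f)$, we obtain
    \[
        \Bigl|E\bigl[e^{-\Pi_N(f)}\bigr]-1+E[\Pi_N(fh)]\Bigr|
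        \leq\left(\frac{\|f\|_\infty}{2\log N}+\varepsilon_N\right)E[\Pi_N(f)].
    \]
    By Proposition~\ref{prop:potential}, $\varepsilon_N\to0$, $E[\Pi_N(f)]$ stays bounded,
    and $E[\Pi_N(fh)]\to G(fh)(0,0)$.
    Thus $E[e^{-\Pi_N(f)}]\to1-G(fh)(0,0)$, which equals $h(0,0)$ by Lemma~\ref{lem:FK}.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:limit}}\label{sec:proof}

It remains to recognize the limit in Theorem~\ref{thm:laplace}.
We use two textbook facts.
\begin{enumerate}[leftmargin=*,label=\textup{(\alph*)}]
    \item\label{it:poisson}
    If $M$ is a Poisson random measure with intensity $\mu$,
    then $E[e^{-M(F)}]=\exp(-\mu(1-e^{-F}))$ for every measurable $F\geq0$
    \cite[Lemma~3.1(i)]{Kallenberg}.
    \item\label{it:criterion}
    Locally finite random measures $\zeta_N$ on $\cX$ converge in distribution,
    for the vague topology, to a locally finite random measure $\zeta$ if and only if
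    $E[e^{-\zeta_N(f)}]\to E[e^{-\zeta(f)}]$ for all $f\in C_c^+(\cX)$
    \cite[Theorem~4.11]{Kallenberg}.
\end{enumerate}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:limit}]
    Define $\Pi_*$ as in Theorem~\ref{thm:limit}.
    By~\eqref{eq:intensity}, its mean measure is $\Ct^{-1}\nu(dx)\,dt$, so it is locally finite.
    For $0<a<b$, the number of its atoms in $\RN^2\times[a,b]$ is Poisson with mean $\log(b/a)$.
    Hence $\Pi_*$ is almost surely non-zero and is not deterministic.

    For $\lambda\geq0$ and $t>0$,
    \[
        \int_0^\infty\bigl(1-e^{-\lambda w}\bigr)\,\Ct t^{-2}e^{-\Ct w/t}\,dw
        =\frac1t-\frac{\Ct}{t(\Ct+t\lambda)}
        =\frac{\lambda}{\Ct+t\lambda}.
    \]
    Let $f\in C_c^+(\cX)$.
    Applying~\ref{it:poisson} with $F(t,x,w)=wf(x,t)$, we find that $E[e^{-\Pi_*(f)}]$
    is exactly the limit in Theorem~\ref{thm:laplace}.
    By~\ref{it:criterion}, $\Pi_N\to\Pi_*$ in distribution.
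    Finally, for any $f\in C_c(\cX)$, the map $\mu\mapsto\mu(f)$ is vaguely continuous,
    so $\Pi_N(f)\to\Pi_*(f)$ in distribution.
\end{proof}

\section*{Declaration on the use of AI}
This paper, including its proofs, was written by an AI system.

\begin{thebibliography}{99}

\bibitem{BPS}
M.~T. Barlow, Y.~Peres, and P.~Sousi,
\emph{Collisions of random walks},
Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{48} (2012), 922--946.

\bibitem{CSZ}
F.~Caravenna, R.~Sun, and N.~Zygouras,
\emph{Universality in marginally relevant disordered systems},
Ann. Appl. Probab. \textbf{27} (2017), 3050--3112.

\bibitem{Darling}
D.~A. Darling,
\emph{The influence of the maximum term in the addition of independent random variables},
Trans. Amer. Math. Soc. \textbf{73} (1952), 95--107.

\bibitem{DK}
D.~A. Darling and M.~Kac,
\emph{On occupation times for Markoff processes},
Trans. Amer. Math. Soc. \textbf{84} (1957), 444--458.

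\bibitem{Dynkin}
E.~B. Dynkin,
\emph{Markov processes}, Vol.~I, Springer, 1965.

\bibitem{ET}
P.~Erd\H{o}s and S.~J. Taylor,
\emph{Some problems concerning the structure of random walk paths},
Acta Math. Acad. Sci. Hungar. \textbf{11} (1960), 137--162.

\bibitem{EK}
S.~N. Ethier and T.~G. Kurtz,
\emph{Markov processes: characterization and convergence}, Wiley, 1986.

\bibitem{FP}
P.~J. Fitzsimmons and J.~Pitman,
\emph{Kac's moment formula and the Feynman--Kac formula for additive functionals of a Markov process},
Stochastic Process. Appl. \textbf{79} (1999), 117--134.

\bibitem{Kac}
M.~Kac,
\emph{On distributions of certain Wiener functionals},
Trans. Amer. Math. Soc. \textbf{65} (1949), 1--13.

\bibitem{Kallenberg}
O.~Kallenberg,
\emph{Random measures, theory and applications},
Probability Theory and Stochastic Modelling, vol.~77, Springer, 2017.

\bibitem{KK}
Yu.~N. Kartashov and A.~M. Kulik,
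\emph{Invariance principle for additive functionals of Markov chains},
arXiv:0704.0508, 2007.

\bibitem{Kasahara}
Y.~Kasahara,
\emph{A limit theorem for slowly increasing occupation times},
Ann. Probab. \textbf{10} (1982), 728--736.

\bibitem{KP}
M.~Krishnapur and Y.~Peres,
\emph{Recurrent graphs where two independent random walks collide finitely often},
Electron. Comm. Probab. \textbf{9} (2004), 72--81.

\bibitem{Liu}
Z.~Liu,
\emph{Independence threshold for collision times of many planar random walks},
arXiv:2609.21937, 2026.

\bibitem{LZ}
D.~Lygkonis and N.~Zygouras,
\emph{A multivariate extension of the Erd\H{o}s--Taylor theorem},
Probab. Theory Related Fields \textbf{189} (2024).

\bibitem{NN}
S.~Nakajima and R.~Noda,
\emph{Scaling limit of the collision measure for two-dimensional random walks},
arXiv:2610.03115, 2026.

\bibitem{NS}
P.~N\'andori and Z.~Shen,
\emph{Logarithmic scaling of planar random walk's local times},
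arXiv:1603.07587, 2016.

\bibitem{Nguyen}
D.-T. Nguyen,
\emph{Scaling limit of the collision measures of multiple random walks},
ALEA Lat. Am. J. Probab. Math. Stat. \textbf{20} (2023).

\bibitem{Noda}
R.~Noda,
\emph{Convergence of space-time occupation measures of stochastic processes
and its application to collisions},
arXiv:2510.19936, 2025.

\bibitem{Polya}
G.~P\'olya,
\emph{\"Uber eine Aufgabe der Wahrscheinlichkeitsrechnung betreffend die Irrfahrt im Stra{\ss}ennetz},
Math. Ann. \textbf{84} (1921), 149--160.

\bibitem{Spitzer}
F.~Spitzer,
\emph{Principles of random walk}, 2nd ed., Springer, 1976.

\end{thebibliography}

\end{document}
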